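\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Pivotal fusion categories of rank 3: a short proof]
{A short proof of the classification of pivotal fusion categories of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ostrik's theorem listing the pivotal fusion
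categories with three simple objects in characteristic zero. The possible
fusion rules are read off from one quadratic inequality between the
dimensions of the simple objects.
\end{abstract}

\maketitle

\section{Introduction}

The {\em rank} of a fusion category \cite{ENO} counts its simple objects up
to isomorphism. Fixing the rank puts no evident bound on the multiplicities
in tensor products, and finding such a bound is the main obstacle to a
classification by rank. Ostrik overcame it in rank 2 \cite{O1}, for ribbon
categories of rank 3 \cite{O2}, and then for pivotal categories of rank 3
\cite{O3}. For rank 4 see Larson \cite{La} and Dong, Palcoux and Plessis
\cite{DPP}.

The purpose of this note is to give a simpler proof of the main result of
\cite{O3}.

\begin{theorem}[Ostrik]\label{main}
Over an algebraically closed field of characteristic zero, every fusion
category of rank $3$ which has a pivotal structure appears, up to
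equivalence, in this list:

{\em (i)} the pointed categories whose simple objects form the group
$\BZ/3\BZ$;

{\em (ii)} the even parts of the categories attached to quantum $sl_2$ at a
$7$th root of unity;

{\em (iii)} the Ising categories;

{\em (iv)} $\Rep(S_3)$ and its twisted versions;

{\em (v)} the even part of the $E_6$ subfactor and its Galois conjugates.
\end{theorem}

The categories with each of these five Grothendieck rings were classified
before \cite{O3}, and we quote that classification from the same sources as
\cite{O3} does. The problem is to show that no other ring occurs. The
original argument expresses the dimensions of certain objects of the
Drinfeld center through formal codegrees and deduces the ``pseudo-unitary
inequality''. Infinitely many rings survive this inequality. They are
handled by a Diophantine case analysis using the cyclotomic and $d$-number
tests, by a separate argument for one exceptional ring, and by a study of
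the centers of near-group categories which ends with a theorem on sums of
roots of unity.

We replace all of these steps by the inequality
\[
3(x^2+y^2)<27+4(x+y)
\]
for the Frobenius-Perron dimensions $x,y$ of the two nontrivial simple
objects (Proposition \ref{key}). A few lines of algebra then leave a single
unwanted ring, which violates Lagrange's theorem.

Here is the reason for the inequality. Give each simple object $A$ of the
center the weight $\dim(A)^2$. For a category of rank 3 and large
dimension, the objects with trivial twist carry at least about half of the
total weight. The first Gauss sum shows that they carry at most about half.
This is the content of the pseudo-unitary inequality
(\cite[Theorem 2.21]{O3}, \cite[Theorem 3.1.1]{O4}), which therefore just
fails to give a contradiction. The first two Gauss sums together lower the
upper bound to about one third.

The strategy of comparing twists with the summands of the induced unit
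object is Ostrik's, and so are the two preliminary reductions, Lemmas
\ref{rules} and \ref{positive}. The improved upper bound, obtained from
Frobenius-Schur indicators and the polynomial $|1+z+z^2|^2$, is due to
Dong, Palcoux and Plessis, who use it in rank 4. Proposition \ref{key} could
also be extracted from \cite[Lemma 4.4]{DPP} and its proof, but that proof
rests on \cite[Theorems 2.5 and 2.13]{O3}. This note adds two observations.
In rank 3 the bound can be proved without formal codegrees (Lemma
\ref{unit}), and it settles the classification without any enumeration of
rings (Section \ref{finish}). No result of \cite{O3} or \cite{DPP} is
assumed below.

\section{Preliminaries}

Fusion categories in characteristic zero are defined over $\bar\BQ$, see
\cite[Section 9.1]{EGNO}. A pivotal structure, or a tensor equivalence, is
then a solution of a polynomial system over $\bar\BQ$, so its existence is
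unaffected by extending the algebraically closed base field. We may
therefore work over $\BC$.

\subsection{Fusion categories and dimensions}
We write $K(\C)$ for the Grothendieck ring of a fusion category $\C$,
$\O(\C)$ for its basis of simple objects, and $[W:V]$ for the multiplicity
of a simple object $V$ in $W$. The Frobenius-Perron dimension is a ring
homomorphism $\FPdim:K(\C)\to\BC$ which is positive on $\O(\C)$. A pivotal
structure gives a second homomorphism, $\dim$. The structure is
{\em spherical} when $\dim(V^*)=\dim(V)$ for all $V$. For spherical $\C$ we
have the algebraic integers
\[
\dim(\C)=\sum_{V\in\O(\C)}\dim(V)^2,\qquad
\FPdim(\C)=\sum_{V\in\O(\C)}\FPdim(V)^2 .
\]
We call a spherical structure {\em positive} if $\dim=\FPdim$.

\begin{proposition}[{\cite[Propositions 8.15, 8.23, 8.24]{ENO}}]\label{eno}
Let $\C$ be a fusion category.

{\em (a) (Lagrange's theorem)} For a fusion subcategory $\D\subset\C$, the
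ratio $\FPdim(\C)/\FPdim(\D)$ is an algebraic integer.

{\em (b)} If $\FPdim(\C)\in\BZ$, then $\C$ has a positive spherical
structure.
\end{proposition}

\subsection{The Drinfeld center}
In the rest of this section $\C$ is spherical. Let $\Z(\C)$ be its Drinfeld
center. The forgetful functor $F:\Z(\C)\to\C$ preserves dimensions, and its
right adjoint $I$ satisfies $[I(V):A]=[F(A):V]$ for simple $V$ and $A$. All
sums over $A$ below run over $\O(\Z(\C))$.

\begin{proposition}\label{center}
{\em (\cite[Theorem 1.2]{Mu}, \cite[Propositions 5.4 and 8.12]{ENO})}

{\em (a)} The category $\Z(\C)$ is modular, with
$\dim(\Z(\C))=\dim(\C)^2$ and $\FPdim(\Z(\C))=\FPdim(\C)^2$.

{\em (b)} $F(I(\be))\simeq\bigoplus_{V\in\O(\C)}V\ot V^*$.
\end{proposition}

We need two standard properties of modular categories, see
\cite[Section 3.1]{BK}. First, the twists $\theta_A$ of simple objects are
roots of unity. Second, if $(s_{A,B})$ is the unnormalized $S$-matrix, then
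every ring homomorphism $K(\Z(\C))\to\BC$ has the form
$A\mapsto s_{A,B}/\dim(B)$ for some simple $B$, and
$\sum_A s_{A,B}\,s_{A^*,B}=\dim(\Z(\C))$.

\begin{corollary}[{cf.\ \cite[Lemma A.1]{HR}}]\label{rational}
If $\dim(V)\in\BQ$ for all $V\in\O(\C)$, then $\FPdim(\C)\in\BQ$.
\end{corollary}

\begin{proof}
Let $B$ correspond to the homomorphism $\FPdim$. Then
\[
\FPdim(\C)^2=\sum_A\FPdim(A)\FPdim(A^*)=\frac{\dim(\C)^2}{\dim(B)^2},
\]
and both $\dim(\C)$ and $\dim(B)=\dim(F(B))$ are rational.
\end{proof}

\subsection{Indicators and Gauss sums}
The first two Frobenius-Schur indicators of $V\in\O(\C)$ satisfy
$\nu_1(V)=[V:\be]$ and, when $V$ is self-dual, $\nu_2(V)=\pm1$. They can be
computed in the center by a formula of Ng and Schauenburg.

\begin{theorem}[{\cite[Theorem 4.1]{NS}}]\label{ns}
For $V\in\O(\C)$ and $j\ge1$,
\[
\sum_A[F(A):V]\dim(A)\,\theta_A^j=\dim(\C)\,\nu_j(V).
\]
\end{theorem}

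Multiply this by $\dim(V)$ and sum over $V$. Since
$\sum_V[F(A):V]\dim(V)=\dim(A)$, we obtain the Gauss sums of the center:
\begin{equation}\label{gauss}
G_j:=\sum_A\dim(A)^2\,\theta_A^j
=\dim(\C)\sum_{V\in\O(\C)}\nu_j(V)\dim(V).
\end{equation}

\section{Grothendieck rings of pivotal categories of rank 3}

\subsection{Fusion rules}
Following \cite{O2}, for nonnegative integers $k,l,m,n$ with
\begin{equation}\label{assoc}
k^2+l^2=1+lm+kn
\end{equation}
we denote by $K(k,l,m,n)$ the ring with basis $1,X,Y$ in which
\begin{equation}\label{mult}
X^2=1+mX+kY,\qquad Y^2=1+lX+nY,\qquad XY=YX=kX+lY.
\end{equation}
Exchanging $X$ and $Y$ turns it into $K(l,k,n,m)$. Isomorphisms of
Grothendieck rings are understood to preserve the bases.

\begin{lemma}[{cf.\ \cite[Proposition 3.1]{O3}}]\label{rules}
Let $\C$ be a fusion category of rank $3$ which is not pointed. Then all its
objects are self-dual, and $K(\C)$ is one of the rings $K(k,l,m,n)$.
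\end{lemma}

\begin{proof}
Let $\O(\C)=\{\be,X,Y\}$. Suppose that $X^*=Y$, and put
$d=\FPdim(X)=\FPdim(Y)$. The decompositions of $X\ot X$ and $X\ot X^*$ give
$d^2\in d\BZ$ and $d^2\in1+d\BZ$. So $d$ is an integer dividing $1$, and
$\C$ is pointed, contrary to the assumption.

Hence $X$ and $Y$ are self-dual. The number $\dim\Hom(\be,U\ot V\ot W)$ is
then unchanged by cyclic permutations and by reversal of the factors, so it
is symmetric in $U,V,W$. This gives \eqref{mult}. Comparing the
coefficients of $1$ in $(XY)^2=X^2Y^2$ gives \eqref{assoc}.
\end{proof}

Theorem \ref{main} will be deduced from the next statement.

\begin{theorem}\label{rings}
Let $\C$ be a pivotal fusion category of rank $3$ which is not pointed. Then
$K(\C)\simeq K(1,1,1,0)$, or $K(\C)\simeq K(1,0,m,0)$ with $m\le2$.
\end{theorem}

\subsection{Reduction to positive dimensions}

\begin{lemma}[{cf.\ \cite[Lemma 3.4]{O3}}]\label{positive}
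For $\C$ as in Theorem \ref{rings}, some Galois conjugate of $\C$ has a
positive spherical structure.
\end{lemma}

\begin{proof}
The pivotal structure is spherical because all objects are self-dual. The
group $\Aut(\BC)$ permutes the ring homomorphisms $K(\C)\to\BC$, of which
there are at most three. If $\sigma\circ\dim=\FPdim$ for some
$\sigma\in\Aut(\BC)$, we conjugate $\C$ by $\sigma$. Otherwise $\dim$ and
$\FPdim$ lie in different orbits, so one of them is fixed by $\Aut(\BC)$ and
takes rational values. In either case $\FPdim(\C)$ is rational, by Corollary
\ref{rational} or by its definition. It is therefore an integer, and
Proposition \ref{eno}(b) applies.
\end{proof}

Galois conjugation does not change $K(\C)$. So, until Theorem \ref{rings} is
proved, we assume that $\C$ carries a positive spherical structure and that
$K(\C)=K(k,l,m,n)$. Nonzero objects of $\C$ and of $\Z(\C)$ then have
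positive dimensions. Put
\[
x=\dim(X),\qquad y=\dim(Y),\qquad D=\dim(\C)=1+x^2+y^2 .
\]

\subsection{The inequality}

\begin{lemma}\label{unit}
There are two distinct simple objects $P,Q\ne\be$ in $\Z(\C)$ with
$\theta_P=\theta_Q=1$ and $\dim(P)+\dim(Q)=D-1$.
\end{lemma}

\begin{proof}
By adjunction and Proposition \ref{center}(b),
\[
\sum_A[I(\be):A]^2=[F(I(\be)):\be]=3,\qquad \dim(I(\be))=D.
\]
The only way to write $3$ as a sum of nonzero squares is $1+1+1$, and
$[I(\be):\be]=1$. So $I(\be)=\be\oplus P\oplus Q$ with three distinct simple
summands, and
\[
1+\dim(P)+\dim(Q)=D=1+\dim(P)\,\theta_P+\dim(Q)\,\theta_Q .
\]
The second equality is Theorem \ref{ns} for $V=\be$ and $j=1$. The
dimensions are positive and $|\theta_P|=|\theta_Q|=1$, so comparing real
parts gives $\theta_P=\theta_Q=1$.
\end{proof}

\begin{proposition}\label{key}
We have $3(x^2+y^2)<27+4(x+y)$.
\end{proposition}

\begin{proof}
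We estimate from both sides the sum
\[
\Sigma=\sum_A\dim(A)^2\,|1+\theta_A+\theta_A^2|^2 .
\]
For $|z|=1$ we have $|1+z+z^2|^2=3+4\re z+2\re z^2$. Moreover
$\sum_A\dim(A)^2=D^2$, while \eqref{gauss} gives $G_1=D$ and
$\re G_2\le D(1+x+y)$. Hence
\[
\Sigma=3D^2+4\re G_1+2\re G_2\le D\,(3D+6+2x+2y).
\]
On the other hand, all terms of $\Sigma$ are nonnegative. Keeping only those
with $A=\be,P,Q$, we get from Lemma \ref{unit}
\[
\Sigma\ge9\bigl(1+\dim(P)^2+\dim(Q)^2\bigr)
\ge9\Bigl(1+\frac{(D-1)^2}2\Bigr)>\frac92\,D\,(D-2).
\]
Thus $9(D-2)<2(3D+6+2x+2y)$, that is, $3D<30+4(x+y)$. It remains to
substitute $D=1+x^2+y^2$.
\end{proof}

\subsection{Proof of Theorem \ref{rings}}\label{finish}
Put $t=x+y$. Since $t^2\le2(x^2+y^2)$, Proposition \ref{key} gives
$t(3t-8)<54$. As $5.8\cdot9.4>54$, it follows that $t<5.8<3+2\sqrt2$. By
\eqref{mult} we have $xy=kx+ly$, or $k/y+l/x=1$. The inequality of the
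arithmetic and geometric means now gives
\[
3+2\sqrt2>t=(x+y)\Bigl(\frac ky+\frac lx\Bigr)
=k+l+\frac{kx}y+\frac{ly}x\ge k+l+2\sqrt{kl}.
\]
If $kl\ge2$, then $k+l\ge3$ and this is impossible. So $kl\le1$.

If $kl=1$, then \eqref{assoc} reads $m+n=1$, and $K(\C)\simeq K(1,1,1,0)$.

If $kl=0$, we may assume that $l=0$. Then \eqref{assoc} reads $k(k-n)=1$, so
$K(\C)=K(1,0,m,0)$. Here $Y^2=1$, $y=1$ and $x^2=2+mx$. Proposition
\ref{key} becomes $x(3x-4)<28$, whence $m<x<4$. Finally, suppose that $m=3$.
Then $D/2=(17+3\sqrt{17})/4$ has trace $17/2$, so it is not an algebraic
integer. This contradicts Proposition \ref{eno}(a) for the subcategory with
simple objects $\be$ and $Y$. Therefore $m\le2$. \qed

\subsection{Proof of Theorem \ref{main}}
A pointed category of rank 3 belongs to (i). Any other pivotal category of
rank 3 has one of the four Grothendieck rings of Theorem \ref{rings}, and the
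fusion categories with these rings are known.

For $K(1,1,1,0)$ there are three. They are the Galois conjugates of the
integer spin part of $sl_2$ at level $5$, see \cite[Section 4.3]{O2}. This
is (ii).

For $K(1,0,0,0)$ there are the two Ising categories, see \cite{TY} and
\cite[Section 4.2]{O2}. This is (iii).

For $K(1,0,1,0)$ there are $\Rep(S_3)$ and its two twisted versions, see
\cite{EGO} and \cite[Section 4.4]{O2}. This is (iv).

For $K(1,0,2,0)$ the categories form a single Galois orbit by
\cite[Theorem 1]{HH}, and the even part of $E_6$ is one of them, see
\cite[Section 4.5]{O2}. This is (v). \qed

\end{document}
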